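\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\triv}{\varnothing}
\newcommand{\wh}{\widehat}
\newcommand{\Dur}{\DJ{}ur\dj{}evi\'c}

\begin{document}
\title[Quantum Principal Bundles by Averaging]{Tannaka-Krein Duality for Quantum Principal Bundles by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of \Dur's correspondence between quantum principal bundles with a compact structure quantum group and monoidal functors into finite projective bimodules over the base. Both directions are derived from one averaging identity for matrices. Irreducible representations, orthogonality relations, modular operators and theorems on Hopf-Galois extensions are not used.
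\end{abstract}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of \Dur's work \cite{D2}. Let $G$ be a compact matrix quantum group, and let $M$ be a quantum space, given by any unital *-algebra $\V$. A quantum principal $G$-bundle $P$ over $M$ attaches to every representation of $G$ a $\V$-bimodule, the sections of the associated vector bundle. Together with their products and conjugations, these bimodules form a contravariant functor $\tau_P$. The theorem asserts that $P\mapsto\tau_P$ is a natural bijection between bundles and such functors, up to isomorphism. We prove it as an equivalence of categories.

The proof in \cite{D2} rests on the decomposition into irreducible representations. Finite projectivity of the bimodules, and the dual families of sections that invert their product, are imported from \cite{D1}. The bundle is rebuilt as a sum over irreducibles, so its product must be shown to extend to reducible representations. The involution is handled with Woronowicz's modular operators. Salda\~na's treatment \cite{Sa}, which includes connections, also works with irreducibles, and obtains projectivity from theorems on strong connections.

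There is a second approach, going back to Ulbrich \cite{U}, through Hopf-Galois extensions and cotensor products. For noncommutative bases see \cite{Sc,BS}, and for the equivalence of freeness and monoidality see also \cite{BDH}. The closest to our construction is that of Bichon \cite{B}, where $\V=\CC$ and the algebra is given by generators and linear relations as in \cite{JS}. There the functor is recovered indirectly: the algebra is shown to be Galois, hence its cotensor functor is monoidal, and a morphism of fibre functors is invertible. The $C^*$-algebraic counterparts \cite{PR,N} cover non-free actions too, and involve positivity, which is absent from the present theorem.

The simplification offered here is that the only two steps which are not formal can be done by the classical averaging trick, with no structure theory. First, freeness amounts to a matrix equation $QF(R)=u$, and averaging $R$ and $Q$ produces the dual families of sections. This is a matrix form of the idea of Beggs and Brzezi\'nski \cite{BB} for constructing strong connections; compare also the equivariant isometries of \cite{SW}. Second, when the bundle is given by generators and relations, averaging a \emph{scalar} matrix recovers the functor by an explicit formula (Proposition~\ref{inverse}). This formula is the main point. It replaces both the sum over irreducibles and the Galois-theoretic detour, and it is available before any product is defined. The formulas for the product, for the involution and for inverting the product of sections are those of \cite{D2}, but no result of \cite{D1,D2} is assumed.

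Section~2 contains the averaging identity and passes from bundles to functors. Section~3 goes back, and ends with the theorem. Section~4 collects examples and remarks.

\section{Averaging and the Structure of Bundles}

Let $\A$ be the Hopf *-algebra of polynomial functions on $G$, with coproduct $\phi$ and antipode $\kappa$. As in every Hopf *-algebra, $\kappa$ is bijective. Comodules are right $\A$-comodules. We take two facts from \cite{W}. There is a linear functional $h\colon\A\to\CC$, the Haar measure, with
\begin{equation}\label{haar}
h(1)=1,\qquad(\id\otimes h)\phi(a)=h(a)1,
\end{equation}
and every finite-dimensional comodule is unitary for some scalar product.

Let $R(G)$ be a small model of the category of finite-dimensional unitary representations $u\colon H_u\to H_u\otimes\A$. It has intertwiner spaces $\Mor(u,v)$, product $\times$ and trivial representation $\triv$, with the usual associativity and unit identifications. The second fact serves only to ensure that every finite-dimensional comodule has a copy in $R(G)$.

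Every element $b$ of a comodule $(\B,F)$ is a value of an intertwiner $H_u\to\B$ for some $u$. Indeed, if $F(b)=\sum b_k\otimes a_k$ with the $a_k$ linearly independent, the $b_k$ span a subcomodule containing $b$. Taking $\B=\A$ and applying the counit, we see that matrix elements of representations span $\A$.

We compute with matrices. In a basis of $H_u$ we write $u(e_j)=\sum_ie_i\otimes u_{ij}$. The matrix $u=(u_{ij})$ has the inverse $(\kappa(u_{ij}))$, and $u^c=(u^{-1})^\top$ is again a representation. Every representation is of the form $u^c$, since $\kappa$ is bijective. For a comodule $(\B,F)$ we identify $\B$ with $\B\otimes1$ in the $\A$-bimodule $\B\otimes\A$. We write $h$ for $\id\otimes h\colon\B\otimes\A\to\B$, and apply $F$ and $h$ to matrices entrywise. A linear map $\varphi\colon H_u\to\B$ is then a row, a linear map $f\colon H_u\to H_v$ is a scalar matrix, and
$$\varphi\in\Mor(u,F)\iff F(\varphi)=\varphi u,\qquad f\in\Mor(u,v)\iff vf=fu.$$

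\begin{lem}\label{av}
Let $Y$ be a $\dim v\times\dim u$ matrix over a comodule $(\B,F)$. Then
$$Y^\natural=h\bigl(vF(Y)u^{-1}\bigr)\qquad\text{satisfies}\qquad vF(Y^\natural)=Y^\natural u.$$
\end{lem}
\begin{proof}
Put $Z=vF(Y)u^{-1}$, and let subscripts indicate the two copies of $\A$ in $\B\otimes\A\otimes\A$. Since $\phi(v)=v_1v_2$ and $\phi(u^{-1})=u_2^{-1}u_1^{-1}$,
$$(\id\otimes\phi)(Z)=v_1v_2\,\bigl[(F\otimes\id)F(Y)\bigr]\,u_2^{-1}u_1^{-1}=v_1\,\bigl[(F\otimes\id)(Z)\bigr]\,u_1^{-1}.$$
Applying $h$ to the last factor gives $Y^\natural=vF(Y^\natural)u^{-1}$, by \eqref{haar}.
\end{proof}

Consider a triplet $P=(\B,i,F)$ consisting of a unital *-algebra $\B$, a comodule structure $F\colon\B\to\B\otimes\A$ which is a unital *-homomorphism, and a *-isomorphism $i$ of $\V$ onto the subalgebra $\{b:F(b)=b\otimes1\}$ of invariants. We call it a \emph{$G$-space over $M$}. It is a \emph{quantum principal bundle} \cite{D1} if $F$ is \emph{free}, which means that the elements $qF(b)$ with $q,b\in\B$ span $\B\otimes\A$. A morphism $P\to P'$ is an equivariant *-homomorphism $\theta\colon\B\to\B'$ with $\theta i=i'$.

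For a $G$-space the spaces $\E_u=\Mor(u,F)$ are $\V$-bimodules, and $\E_\triv=\V$ via $i$. There are bimodule maps
\begin{equation}\label{prod}
\E_v\otimes_\V\E_u\to\E_{v\times u},\qquad(\varphi\cdot\psi)(y\otimes x)=\varphi(y)\psi(x).
\end{equation}
We write a linear map $\xi\colon H_v\otimes H_u\to\B$ as the matrix $\bigl(\xi(e_i\otimes e_j)\bigr)$. Then $\varphi\cdot\psi$ is the matrix $\varphi^\top\psi$, and $\xi\in\E_{v\times u}$ means $F(\xi)=v^\top\xi u$. A bimodule is called \emph{finite projective} if it is finitely generated and projective on each side.

\begin{pro}\label{free}
For a $G$-space over $M$ the following are equivalent.
\begin{itemize}
\item[(i)] The action $F$ is free.
\item[(ii)] For every $u$ there are finite rectangular matrices $S,T$ over $\B$ with
$$F(S)=Su,\qquad F(T)=u^{-1}T,\qquad TS=1.$$
\item[(iii)] All $\E_u$ are finite projective, and all maps \eqref{prod} are bijective.
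\end{itemize}
\end{pro}
\begin{proof}
(i)$\Rightarrow$(ii). There are matrices $Q,R$ over $\B$ with $QF(R)=u$. Indeed, write each $1\otimes u_{ij}$ as a sum of terms $qF(b)$. For each term give $Q$ a column with $q$ in place $i$, and give $R$ a row with $b$ in place $j$, the other entries being zero. Put
$$S=h\bigl(F(R)u^{-1}\bigr),\qquad T=h\bigl(uF(Q)\bigr).$$
These transform as required by Lemma~\ref{av}, with one of the two representations a multiple of $\triv$. Applying $h$ to $QF(R)u^{-1}=1$ gives $QS=1$. Applying $F$ to this gives $F(Q)Su=1$, that is, $uF(Q)S=1$. Applying $h$ again gives $TS=1$.

(ii)$\Rightarrow$(iii). The rows $S_k$ of $S$ lie in $\E_u$. For $\psi\in\E_u$ the row $\psi T$ is invariant, so it has entries in $\V$, and $\psi=(\psi T)S$. Thus $\E_u$ is a direct summand of a finite free left module. Likewise the columns of $T$ lie in $\E_{u^c}$, and for $\psi\in\E_{u^c}$ we have $\psi^\top=T(S\psi^\top)$ with $S\psi^\top$ invariant. Thus $\E_{u^c}$ is a direct summand of a finite free right module. As $u$ varies this covers all the bimodules.

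If $\xi\in\E_{v\times u}$ then $F(\xi T)=v^\top\xi T$, so the columns of $\xi T$ are elements $\xi_k\in\E_v$. The map $\xi\mapsto\sum_k\xi_k\otimes S_k$ inverts \eqref{prod}, because $\sum_k\xi_k\cdot S_k=\xi TS=\xi$, while $\varphi\cdot\psi$ is sent to
$$\sum_k\varphi\,(\psi T)_k\otimes S_k=\varphi\otimes\psi TS=\varphi\otimes\psi.$$

(iii)$\Rightarrow$(i). The identity matrix belongs to $\E_{u^c\times u}$, so it equals $\sum_k\varphi_k^\top\psi_k$ with $\psi_k\in\E_u$. Then $\sum_k\varphi_k^\top F(\psi_k)=u$. The span of the $qF(b)$ is therefore a left $\B$-module containing all $1\otimes u_{ij}$, and so it is $\B\otimes\A$.
\end{proof}

The involution of $\B$ is recorded by \emph{antilinear morphisms} $f\colon v\to u$. These are the antilinear maps $H_v\to H_u$ with $u\circ f=(f\otimes*)\circ v$. Every $u$ is the target of an invertible one, $j_u\colon\bar u\to u$, because $(u_{ij}^*)$ is a representation on the conjugate space of $H_u$. Two antilinear morphisms $f\colon u'\to u$ and $g\colon v'\to v$ give a third,
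$$[f,g]\colon v'\times u'\to u\times v,\qquad y\otimes x\mapsto fx\otimes gy.$$
For a $G$-space, a morphism $f\colon v\to u$ of either kind induces $f_\star\colon\E_u\to\E_v$ by
\begin{equation}\label{pull}
(f_\star\varphi)(y)=\varphi(fy)\quad(f\text{ linear}),\qquad(f_\star\varphi)(y)=\varphi(fy)^*\quad(f\text{ antilinear}).
\end{equation}

Let $\Phi_M$ be the category of finite projective $\V$-bimodules. The next definition is that of \cite{D2}, written on elements.

\begin{defn}
A \emph{representation} $\tau$ of $R(G)$ in $\Phi_M$ is a family of bimodules $\E_u\in\Phi_M$ with the following structure.

\smallskip
(\emph{rep1}) Each linear or antilinear morphism $f\colon v\to u$ gives a map $f_\star\colon\E_u\to\E_v$, with $\id_\star=\id$ and $(fg)_\star=g_\star f_\star$. For linear $f$ it is a bimodule map, depending linearly on $f$. For antilinear $f$ it is antilinear, and $f_\star(a\varphi b)=b^*(f_\star\varphi)a^*$.

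\smallskip
(\emph{rep2}) There are bimodule isomorphisms $\E_u\otimes_\V\E_v\to\E_{u\times v}$, $\varphi\otimes\psi\mapsto\varphi\cdot\psi$, such that for linear and for antilinear $f,g$ respectively
$$(f\otimes g)_\star(\varphi\cdot\psi)=f_\star\varphi\cdot g_\star\psi,\qquad[f,g]_\star(\varphi\cdot\psi)=g_\star\psi\cdot f_\star\varphi.$$

(\emph{rep3}) This product is associative. Moreover $\E_\triv=\V$, and products with elements of $\E_\triv$ are the module multiplications.

\smallskip
A morphism $\eta\colon\tau\to\tau'$ is a family of bimodule maps $\E_u\to\E'_u$ which commutes with all $f_\star$, preserves products and is the identity on $\V$.
\end{defn}

The normalization of $\E_\triv$ is used tacitly in \cite{D2}; see Section~\ref{unit}. Sums of linear and antilinear morphisms, also admitted there, are covered by additivity.

By Proposition~\ref{free}, the bimodules $\Mor(u,F)$ of a quantum principal bundle $P$, with \eqref{prod} and \eqref{pull}, form a representation $\tau_P$. The required identities are just the *-algebra axioms of $\B$. A morphism of bundles $\theta$ induces the morphism $\varphi\mapsto\theta\varphi$.

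\section{Reconstruction by Generators and Relations}

Fix a representation $\tau$ of $R(G)$ in $\Phi_M$. Let $\B$ be the quotient of the vector space $\bigoplus_{u\in R(G)}\E_u\otimes H_u$ by the relations
\begin{equation}\label{rel}
f_\star\varphi\otimes y=\varphi\otimes fy\qquad\bigl(\varphi\in\E_u,\ y\in H_v,\ f\in\Mor(v,u)\bigr).
\end{equation}
Write $\wh\varphi(x)$ for the class of $\varphi\otimes x$. Thus $\wh\varphi\colon H_u\to\B$ is linear, and the relations say that $\wh{f_\star\varphi}=\wh\varphi f$. Since each $f$ is an intertwiner, the coactions $\id\otimes u$ descend to a comodule structure $F$ on $\B$, with $F(\wh\varphi)=\wh\varphi u$.

\begin{pro}\label{inverse}
The map $\varphi\mapsto\wh\varphi$ is a bijection of $\E_u$ onto $\Mor(u,F)$.
\end{pro}
\begin{proof}
For any linear map $t\colon H_u\to H_v$, Lemma~\ref{av} for the trivial comodule $\CC$ shows that $t^\natural=h(vtu^{-1})$ lies in $\Mor(u,v)$. We have $\id^\natural=\id$, and $(gt)^\natural=gt^\natural$ for $g\in\Mor(v,w)$, since $wg=gv$. Define a linear map
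$$r\colon\Hom(H_u,\B)\to\E_u,\qquad r(\wh\psi\,t)=(t^\natural)_\star\psi\qquad(\psi\in\E_v).$$
To see that it is well defined, tensor the presentation of $\B$ with $H_u^*$. This presents $\Hom(H_u,\B)$ as $\bigoplus_v\E_v\otimes\Hom(H_u,H_v)$ modulo $g_\star\psi\otimes t=\psi\otimes gt$, and both sides of this relation are sent to $(gt^\natural)_\star\psi$.

Taking $t=\id$ gives $r(\wh\varphi)=\varphi$. In the other direction, for $\beta=\wh\psi\,t$ we have
$$\wh{r(\beta)}=\wh\psi\,t^\natural=h\bigl(\wh\psi\,vtu^{-1}\bigr)=h\bigl(F(\beta)u^{-1}\bigr).$$
By linearity the outer terms agree for all $\beta\in\Hom(H_u,\B)$. If $\beta$ is an intertwiner, the last term is $\beta$.
\end{proof}

The product and the involution are now defined on generators.

\begin{pro}\label{algebra}
The formulas
\begin{align}
\wh\varphi(x)\,\wh\psi(y)&=\wh{\varphi\cdot\psi}\,(x\otimes y),\label{mult}\\
\wh\varphi(fy)^*&=\wh{f_\star\varphi}\,(y)\qquad(f\text{ an antilinear morphism})\label{star}
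\end{align}
make $\B$ a unital *-algebra. The maps $F$ and $i\colon\V\to\B$, $i(a)=\wh a(1)$, are unital *-homomorphisms, and $i(a)\wh\varphi(x)i(b)=\wh{a\varphi b}\,(x)$.
\end{pro}
\begin{proof}
By (\emph{rep2}) for $f\otimes\id$ and $\id\otimes f$, formula \eqref{mult} respects \eqref{rel} in each factor. Associativity and the last assertion are (\emph{rep3}). In particular $i$ is multiplicative and $i(1)$ is an invariant unit. The map $F$ is multiplicative because $u\times v$ has the matrix elements $u_{ki}v_{lj}$.

Define an antilinear map $s\colon\bigoplus_u\E_u\otimes H_u\to\B$ by $s(\varphi\otimes j_uz)=\wh{(j_u)_\star\varphi}\,(z)$. Any antilinear morphism $f\colon v\to u$ equals $j_ug$ with $g$ linear, so
$$s(\varphi\otimes fy)=\wh{(j_u)_\star\varphi}\,(gy)=\wh{f_\star\varphi}\,(y).$$
Now let $g\in\Mor(v,u)$ be arbitrary. This identity for $f=gj_v$ reads $s(\varphi\otimes gj_vz)=s(g_\star\varphi\otimes j_vz)$. Hence $s$ respects \eqref{rel}, and descends to a map $*$ satisfying \eqref{star}.

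It suffices to check the remaining axioms on generators $b=\wh\varphi(fx)$ and $q=\wh\psi(gy)$, where $f\colon u'\to u$ and $g\colon v'\to v$ are invertible antilinear morphisms. Using \eqref{star} for $f^{-1}$, for $[f,g]$ and for $f$, we get
\begin{gather*}
b^{**}=\wh{f_\star\varphi}\,(f^{-1}fx)^*=\wh\varphi(fx)=b,\\
(bq)^*=\wh{\varphi\cdot\psi}\,\bigl([f,g](y\otimes x)\bigr)^*=\wh{g_\star\psi}\,(y)\,\wh{f_\star\varphi}\,(x)=q^*b^*,\\
F(b)^*=\bigl((\wh\varphi f\otimes*)\,u'(x)\bigr)^*=(\wh{f_\star\varphi}\otimes\id)\,u'(x)=F(b^*).
\end{gather*}
Finally, complex conjugation is an antilinear morphism $c\colon\triv\to\triv$, so
\[
i(a)^*=i(c_\star a)=i\bigl((c_\star1)a^*\bigr)=i(1)^*\,i(a^*)=i(a^*).\qedhere
\]
\end{proof}

Put $P_\tau=(\B,i,F)$. A morphism $\eta\colon\tau\to\tau'$ induces a morphism $P_\tau\to P_{\tau'}$ by $\wh\varphi(x)\mapsto\wh{\eta\varphi}(x)$, since $\eta$ preserves all the defining formulas. We can now state the main result.

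\begin{thm}[\Dur]\label{main}
Let $G$ be a compact matrix quantum group and $\V$ a unital *-algebra, representing $M$. For every representation $\tau$ of $R(G)$ in $\Phi_M$, the triplet $P_\tau$ is a quantum principal $G$-bundle over $M$. There are natural isomorphisms
$$\tau\cong\tau_{P_\tau},\qquad P_{\tau_P}\cong P.$$
Hence $P\mapsto\tau_P$ is an equivalence between the category of quantum principal $G$-bundles over $M$ and the category of representations of $R(G)$ in $\Phi_M$.
\end{thm}
\begin{proof}
Proposition~\ref{inverse} for $u=\triv$ says that $i$ is a bijection of $\V$ onto the invariants. So $P_\tau$ is a $G$-space over $M$. By \eqref{rel} and Proposition~\ref{algebra}, the bijections $\varphi\mapsto\wh\varphi$ are bimodule maps which turn the operations of $\tau$ into \eqref{prod} and \eqref{pull}. Therefore $P_\tau$ satisfies (iii) of Proposition~\ref{free}. It is thus a bundle, and $\tau\cong\tau_{P_\tau}$.

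Next let $P=(\B,i,F)$ be any bundle, and write $P_{\tau_P}=(\B',i',F')$. Evaluation $\theta(\wh\varphi(x))=\varphi(x)$ respects \eqref{rel}, \eqref{mult} and \eqref{star}, and defines a morphism $\theta\colon P_{\tau_P}\to P$. Since $\theta\wh\varphi=\varphi$, Proposition~\ref{inverse} shows that composition with $\theta$ is a bijection $\Mor(u,F')\to\Mor(u,F)$ for every $u$. Recall that every element of a comodule is a value of an intertwiner. Applied to $\B$, this shows that $\theta$ is onto. Applied to the subcomodule $\ker\theta$, it shows that $\ker\theta=0$.

Both isomorphisms are natural, directly from the formulas $\varphi\mapsto\theta\varphi$ and $\wh\varphi(x)\mapsto\wh{\eta\varphi}(x)$ for the two functors on morphisms.
\end{proof}

\section{Examples and Remarks}

\subsection{Circle Bundles}
Let $G=U(1)$, with fundamental representation $u$. A coaction is a $\mathbb{Z}$-grading of $\B$, and $h$ takes the constant term of a Laurent polynomial. In the proof of Proposition~\ref{free}, $S$ is the part of $R$ of degree $1$, and $T$ is the part of $Q$ of degree $-1$. One recovers the familiar description of free circle actions as strong gradings.

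\subsection{The Trivial Representation}\label{unit}
Some condition on $\E_\triv$ is necessary, since the zero functor satisfies all the other axioms. It is enough to require that $\E_\triv\cong\V$ as a bimodule. Under such an isomorphism the product on $\E_\triv$ becomes $a\cdot b=azb$, where $z=1\cdot1$. The element $z$ is central because the product is balanced over $\V$, and invertible because the product is onto. Then $e=z^{-1}$ satisfies $e\cdot e=e$. The maps $\psi\mapsto e\cdot\psi$ and $\psi\mapsto\psi\cdot e$ on $\E_u$ are bijective and idempotent, hence equal to the identity. Identifying $a\in\V$ with $ae$ gives the normalization in (\emph{rep3}).

\subsection{Weaker Hypotheses}
Propositions~\ref{inverse} and~\ref{algebra} use neither projectivity of the $\E_u$ nor bijectivity of the products. The implication (iii)$\Rightarrow$(i) uses only surjectivity of the products. So it suffices in the definition of a representation to ask that the products be surjective, and their injectivity and the finite projectivity of the $\E_u$ then follow.

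Scalar products and positivity of $h$ played no part in the arguments. Theorem~\ref{main} therefore holds, with the same proof, for any Hopf *-algebra with a functional satisfying \eqref{haar}, if $R(G)$ is read as the category of all finite-dimensional comodules.

\end{document}
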